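\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}
\title{Moving multiples of locally ample curves}
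\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne asked whether a curve with ample normal bundle has a multiple that moves in a family covering the ambient variety. Ottem and Lau showed that this is so up to numerical equivalence. We prove it up to rational equivalence on smooth projective varieties dominated by a product of curves, and on rationally connected fibrations over such varieties or over surfaces. This comes from a general fact: on these varieties, whose Griffiths groups can have infinite rank, every numerically big one-cycle has a multiple that is rationally equivalent to an effective cycle. On an arbitrary smooth variety, we answer Hartshorne's question positively to every finite order along the curve. The question in its original form is not settled here. Our main tool is a seminorm on the Chow group.
\end{abstract}

\maketitle

\section{Introduction}
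We study how far the positivity of the normal bundle of a curve forces the curve to move.
Let $X$ be a smooth projective variety of dimension $n\geq 2$, let $Y\subset X$ be a curve, and let $E$ be the exceptional divisor of the blowup along $Y$.
Following Ottem \cite{Ott12} and Lau \cite{Lau}, the curve $Y$ is \textit{ample} if $E$ is $(n-2)$-ample, and \textit{locally ample} if $\sO_E(E)$ is $(n-2)$-ample.
For a smooth curve, the second condition says that the normal bundle is ample.

Hartshorne \cite{Har70} conjectured that a smooth subvariety with ample normal bundle has a multiple which deforms, as a cycle, in a family covering $X$.
Fulton and Lazarsfeld \cite{FL82} found a surface for which this fails.
The case of curves has remained open; see \cite[Section 1.1]{Ott16}.
It is classical when $X$ is a surface or when $Y$ has genus at most one, and Campana and Flenner \cite{CF90} showed that a multiple of the zero section moves in the normal bundle.

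Answering a question of Peternell \cite{Pet12}, Ottem \cite{Ott16} proved a numerical version of the conjecture for curves, and Lau \cite{Lau} extended it to singular curves and varieties.
They showed that the class of a locally ample curve is big, and that it is interior to the movable cone if the curve meets every prime divisor.
In the converse direction, see the recent work of Wu \cite{Wu}.

These results give covering families of cycles \textit{numerically} equivalent to a multiple $mY$.
A deformation of $mY$, however, is \textit{algebraically} equivalent to $mY$.
The difference is measured by the Griffiths group, which has infinite rank already for a very general abelian threefold \cite{Nor89}, and which cannot be seen by intersecting with divisors.
So $Y$ could conceivably be interior to the cone of curves and yet lie on the boundary of the effective cone of the Chow group.
Our first theorem rules this out for a large class of varieties.

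We say that $X$ has \textit{almost abelian zero-cycles} if $\CH_0(X)$ is generated by the images of correspondences from finitely many abelian varieties and varieties of dimension at most two (Definition \ref{def:aa}).
This is a birational condition.
It holds for all varieties dominated by a product of curves, such as abelian varieties and Fermat hypersurfaces, for rationally connected varieties, and for uniruled threefolds.
We call a class in $\CH_1(X)$ \textit{mobile} if it is the class of a rational family of effective cycles, every component of which covers $X$ (Definition \ref{def:mobile}).

\begin{thmx}\label{thm:A}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with almost abelian zero-cycles, let $H$ be a very ample divisor, and let $\alpha\in\CH_1(X)$ be a class with rational coefficients.
\begin{enumerate}
\item If the numerical class of $\alpha$ is big, then $\alpha=\epsilon H^{n-1}+G$ in $\CH_1(X)$, where $\epsilon>0$ and $G$ is an effective $\bQ$-cycle.
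\item If the numerical class of $\alpha$ is interior to the movable cone, then $\alpha$ is mobile.
\end{enumerate}
\end{thmx}

As a consequence, Hartshorne's conjecture for curves holds on these varieties up to rational equivalence.

\begin{thmx}\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A} and let $Y\subset X$ be a locally ample curve.
Then some multiple of $Y$ is rationally equivalent to the members of a family of effective cycles covering $X$.
More precisely:
\begin{enumerate}
\item There is $c>0$ such that, for all sufficiently large and divisible $m$, there is an effective cycle rationally equivalent to $mY$ through $\lfloor c\,m^{n/(n-1)}\rfloor$ general points of $X$.
\item If $Y$ meets every prime divisor, for instance if $Y$ is ample, then the family can be chosen so that each of its components covers $X$.
\end{enumerate}
\end{thmx}

In case (2), the motion can be carried out through effective cycles after adding an error term that does not grow with the multiple (Corollary \ref{cor:error}).

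Our last result is about deformations of $mY$ itself, and makes no global assumption on $X$.
Put $T_k=\Spec\bC[t_1,\dots,t_r]/(t_1,\dots,t_r)^{k+1}$.

\begin{thmx}\label{thm:C}
Let $Y$ be a smooth projective curve with ample normal bundle $N$ in a smooth variety $X$ of dimension $r+1$.
For every $k\geq1$ there are a smooth proper family of curves $\mathscr{D}\to T_k$ and a morphism $\varphi:\mathscr{D}\to X$ such that:
\begin{enumerate}
\item $\varphi$ restricts on the closed fiber to a finite cover $f:D\to Y$;
\item the normal displacement $\sO_D^{\oplus r}\to f^*N$ is generically an isomorphism.
\end{enumerate}
\end{thmx}

Thus the cycle $(\deg f)Y$ moves over $T_k$, and it sweeps out the $k$-th infinitesimal neighborhood of $Y$ at the generic point.
The case $k=1$ is essentially the theorem of Campana and Flenner.

These theorems fall short of the original conjecture.
In Theorem \ref{thm:B} the cycle $mY$ is not shown to be a member of the covering family.
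In Theorem \ref{thm:C} the degree of $f$ depends on $k$, so we cannot pass to the limit.

To prove Theorem \ref{thm:A}, we measure a class in $\CH_1(X)$ by the infimum of the total degrees of the $\bQ$-cycles representing it, and we show that numerically trivial classes have size zero.
On an abelian variety, multiplication by $k$ multiplies degrees of curves by $k^2$, whereas by Beauville \cite{Bea86} its eigenvalues on numerically trivial classes are at least $k^3$.
This is modeled on the vanishing of Gromov's norm in the presence of self-maps of large degree \cite{Gro82}.
The result is then carried over to $X$ by the method of Bloch and Srinivas \cite{BS83} and by Chow's moving lemma \cite{Rob72}.

\begin{notation}
We work over $\bC$. Varieties and curves are integral.
Chow groups have rational coefficients, and a cycle and its class are denoted by the same symbol.
Outside the appendix, $X$ is a smooth projective variety of dimension $n\geq2$ with a very ample divisor $H$. We put $h=H^n$ and $\deg\Gamma=H\cdot\Gamma$.
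\end{notation}

\section{Preliminaries}
We collect here the definitions and the classical tools that enter the proof.

\subsection{Cones of curves}
A class in $\N_1(X)_{\mathbf R}$ is \textit{big} if it is interior to the closed cone generated by curves.
A \textit{strongly movable} curve is one of the form $\mu_*(A_1\cap\dots\cap A_{n-1})$, where $\mu:X'\to X$ is a birational morphism from a smooth projective variety and the $A_i$ are general very ample divisors on $X'$.
These curves generate a cone whose closure is the \textit{movable cone}.
By \cite{BDPP}, the movable cone is dual to the cone of pseudoeffective divisors.

\begin{theorem}[{\cite[Theorem 2]{Ott16}, \cite[Section 5.1]{Lau}}]\label{thm:OL}
The class of a locally ample curve $Y\subset X$ is big.
If $Y$ meets every prime divisor, as every ample curve does, then its class is interior to the movable cone.
\end{theorem}

\begin{definition}[Mobile class]\label{def:mobile}
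A class $\alpha\in\CH_1(X)$ is \textit{mobile} if there are a dense open subset $T$ of an affine space and an effective $\bQ$-cycle $\mathscr{Z}$ on $T\times X$ such that each component of $\mathscr Z$ is flat of relative dimension one over $T$ and dominates $X$, and the fibers $\mathscr{Z}_t$ have class $\alpha$.
We allow $\mathscr Z=0$.
\end{definition}

Mobile classes form a convex cone, as one sees by taking products of parameter spaces.
A general member of a family as above has no component in a given proper closed subset of $X$.
Strongly movable curves are mobile, because the universal complete intersection is irreducible and dominates $X'$.
In particular $H^{n-1}$ is mobile.

\subsection{Zero-cycles}
\begin{definition}[Almost abelian zero-cycles]\label{def:aa}
A smooth projective variety $X$ has \textit{almost abelian zero-cycles} if there are smooth projective varieties $P_1,\dots,P_s$, each abelian or of dimension at most two, and correspondences $\Psi_j\in\CH_{\dim P_j}(P_j\times X)$ such that $\sum_j\Psi_{j*}\CH_0(P_j)=\CH_0(X)$.
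\end{definition}

\begin{proposition}[Examples]\label{prop:examples}
A smooth projective variety $X$ has almost abelian zero-cycles in each of the following cases, where $B$ denotes a variety that has them.
\begin{enumerate}
\item $X$ is a product of curves.
\item There is a dominant rational map $B\dashrightarrow X$.
\item There is a dominant rational map $X\dashrightarrow B$ with rationally connected general fiber.
\end{enumerate}
\end{proposition}
\begin{proof}
For a curve $C$, the class of a Poincar\'e bundle on $\Pic^1(C)\times C$ sends the point $[\sO_C(x)]$ to $x$.
Exterior products of these correspondences give (1).

Recall that $\CH_0(X)$ is generated by the points of any dense open subset.
So (2) follows by composing with the graph of the map.
In (3) we may assume, by (2), that the map is a morphism, say of relative dimension $d$.
The transpose of its graph, intersected with $H^d$, sends a general point $b$ to $H^d\cdot X_b$.
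This is a positive multiple of the class of any point of the fiber $X_b$.
\end{proof}

By (3), it is enough that the base of the maximal rationally connected fibration have dimension at most two.
Fermat hypersurfaces are dominated by products of curves \cite{SK79}.

The next lemma is the argument of Bloch and Srinivas \cite{BS83}.

\begin{lemma}[Decomposition of the diagonal]\label{lemma:diagonal}
In the situation of Definition \ref{def:aa}, there are $\Phi_j\in\CH_n(X\times P_j)$, a divisor $D\subset X$ and a cycle $Z$ supported on $D\times X$ such that
\[
\Delta_X=\sum_j\Psi_j\circ\Phi_j+Z\quad\text{in }\CH_n(X\times X).
\]
\end{lemma}
\begin{proof}
Choose models of $X$, $P_j$, $\Psi_j$ over a finitely generated field $k_0\subset\bC$, and a $k_0$-embedding of $K=k_0(X)$ into $\bC$.
Let $\delta\in\CH_0(X_K)$ be the class of the generic point.
By hypothesis, a relation $\delta=\sum\Psi_{j*}z_j$ holds after extending scalars from $K$ to $\bC$.
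The cycles $z_j$ and this relation spread out over a smooth $K$-variety.
Specializing to a closed point, pushing forward and dividing by the degree of that point, we get such a relation over $K$.
Let $\Phi_j$ be the closure of $z_j$.
Then $\Delta_X-\sum\Psi_j\circ\Phi_j$ vanishes on the generic fiber of the first projection, and the localization sequence gives $D$ and $Z$.
\end{proof}

\subsection{Residual curves}
We need the construction behind Chow's moving lemma \cite{Rob72}.
What matters for us is that its cost is linear in the degree of the curve.

Embed $X\subset\bP^M$ by $H$.
Let $T$ be the open set of linear maps $\bC^{M+1}\to\bC^{n+1}$ whose center, the projectivized kernel, misses $X$.
Each $\pi\in T$ defines a finite flat morphism $\pi:X\to\bP^n$.
For a curve $\Gamma\subset X$ put
\[
R_\pi(\Gamma)=\pi^*\pi_*\Gamma-\Gamma,
\]
and extend $R_\pi$ linearly.
The cycle $R_\pi(\Gamma)$ is effective.
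As $\pi_*\Gamma$ is rationally equivalent to $\deg\Gamma$ times a line,
\begin{equation}\label{eq:residual}
R_\pi(\Gamma)=(\deg\Gamma)H^{n-1}-\Gamma\ \text{ in }\CH_1(X),\qquad \deg R_\pi(\Gamma)=(h-1)\deg\Gamma.
\end{equation}

\begin{lemma}\label{lemma:residual}
Let $\Gamma\subset X$ be a curve.
\begin{enumerate}
\item Over a dense open subset of $T$, the cycles $R_\pi(\Gamma)$ form a family as in Definition \ref{def:mobile}. In particular $(\deg\Gamma)H^{n-1}-\Gamma$ is mobile.
\item Let $Z\subset X$ be closed of dimension at most $n-2$, with $\Gamma\not\subset Z$. Then $R_\pi(\Gamma)$ is disjoint from $Z$ for general $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general center has codimension $n+1$, so it misses any given closed subset of $\bP^M$ of dimension at most $n$.

For (1), fix a smooth point $y_0\in\Gamma$.
A general center misses the embedded tangent space of $X$ at $y_0$ and the cone over $\Gamma$ with vertex $y_0$.
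Then $\pi$ is \'etale at the generic point of $\Gamma$ and birational on $\Gamma$, so $\Gamma$ is not a component of $R_\pi(\Gamma)$.

Let $\Pi:T\times X\to T\times\bP^n$ be the universal projection, and put
\[
\mathscr Z=\Pi^*\Pi_*(T\times\Gamma)-T\times\Gamma.
\]
Over a dense open subset of $T$, its components are flat and its fibers are the $R_\pi(\Gamma)$. Consider
\[
I=\{(\pi,x,y)\in T\times X\times\Gamma\ |\ x\neq y,\ \pi(x)=\pi(y)\}.
\]
The linear maps which have rank at most one on a given plane in $\bC^{M+1}$ form an irreducible variety.
Hence $I$ is open in a fiber bundle with irreducible fiber over $\{(x,y)\in X\times\Gamma\,|\,x\neq y\}$.
So either $I$ is empty, or it is irreducible and dominates $X$.
The image of $I$ in $T\times X$ lies in $\Pi^{-1}\Pi(T\times\Gamma)$, and contains every point of this set outside $T\times\Gamma$.
Since $T\times\Gamma$ is not a component of $\mathscr Z$, any component of $\mathscr Z$ equals the closure of this image, and dominates $X$.

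For (2), a general center misses the join of $Z$ and $\Gamma$, and the tangent spaces of $X$ at the finitely many points of $Z\cap\Gamma$.
Suppose $x\in Z$ and $\pi(x)\in\pi(\Gamma)$.
Then $x\in\Gamma$, no other point of $\Gamma$ lies over $\pi(x)$, and $\pi$ is \'etale at $x$.
Thus $\pi^*\pi_*\Gamma=\Gamma$ near $x$.
\end{proof}

\section{Negligible classes}
In this section we introduce the seminorm and establish its formal properties. They hold on all smooth projective varieties.

\begin{definition}
For $\alpha\in\CH_1(X)$, put
\[
\|\alpha\|=\inf\Big\{\sum|a_i|\deg\Gamma_i\ \Big|\ \alpha=\sum a_i\Gamma_i,\ a_i\in\bQ,\ \Gamma_i\text{ curves}\Big\}.
\]
We call $\alpha$ \textit{negligible} if $\|\alpha\|=0$.
\end{definition}

For every divisor $D$ there is a constant $c$ with $|D\cdot\Gamma|\leq c\deg\Gamma$ for all curves $\Gamma$.
Hence the negligible classes form a subspace which is independent of $H$, and they are numerically trivial.
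The interest of the notion is that a negligible class is absorbed by an arbitrarily small complete intersection class.

\begin{proposition}[Absorption]\label{prop:absorb}
If $\beta\in\CH_1(X)$ is negligible, then $\beta+\epsilon H^{n-1}$ is mobile for every rational $\epsilon>0$.
\end{proposition}
\begin{proof}
Write $\beta=\Gamma^+-\Gamma^-$ with $\Gamma^\pm$ effective $\bQ$-cycles, where $\delta=\deg\Gamma^+$ satisfies $\delta h<\epsilon$.
By \eqref{eq:residual}, the class $\delta H^{n-1}-\beta$ is represented by the effective cycle $G=R_\pi(\Gamma^+)+\Gamma^-$.
Since $\deg\beta=0$, we have $\deg G=\delta h$.
Lemma \ref{lemma:residual}(1), applied to the components of $G$, shows that
\[
\delta hH^{n-1}-G=\beta+\delta(h-1)H^{n-1}
\]
is mobile. Now add the mobile class $(\epsilon-\delta(h-1))H^{n-1}$.
\end{proof}

\begin{lemma}\label{lemma:alg}
Algebraically trivial classes are negligible.
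\end{lemma}
\begin{proof}
Such classes are spanned by differences $V_b-V_{b'}$ of fibers of surfaces $V\subset B\times X$ flat over a smooth projective curve $B$ \cite[Section 10.3]{Ful}.
Let $g$ be the genus of $B$.
For every $m>0$, the divisor $m(b-b')+gb'$ is linearly equivalent to an effective divisor $b_1+\dots+b_g$, by Riemann--Roch.
Thus
\[
m\|V_b-V_{b'}\|=\Big\|\sum V_{b_i}-gV_{b'}\Big\|\leq 2g\deg V_b,
\]
and we let $m\to\infty$.
\end{proof}

\begin{proposition}[Correspondences]\label{prop:corr}
Let $P$ and $W$ be smooth projective varieties and let $\Psi\in\CH_{\dim P}(P\times W)$.
There is a constant $c$ such that $\|\Psi_*\alpha\|\leq c\|\alpha\|$ for all $\alpha\in\CH_1(P)$.
In particular, $\Psi_*$ preserves negligible classes.
\end{proposition}
\begin{proof}
This is clear if $\dim P\leq1$, so we may write $P=X$ and use our standing notation.
After resolving the components of $\Psi$, it suffices to treat $\Psi_*=q_*p^*$, where $p:V\to X$ and $q:V\to W$ are morphisms from a smooth projective variety of dimension $n$.
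The map $q_*$ is bounded by the projection formula.
It remains to bound $\|p^*\Gamma\|$ by a constant times $\deg\Gamma$, for all curves $\Gamma\subset X$.

The closed set $Z_j=\{x\in X\,|\,\dim p^{-1}(x)\geq j\}$ has dimension at most $n-j$.
Call an effective one-cycle $G$ \textit{good} if it misses $Z_2$ and has no component in $Z_1$.
In that case its preimage in $V$ has dimension at most one, so $p^*G$ is represented by an effective cycle \cite[Sections 7.1, 8.1]{Ful}.
If $H_V$ is the polarization of $V$, this gives
\[
\|p^*G\|\leq H_V\cdot p^*G=p_*H_V\cdot G\leq c_1\deg G,
\]
with $c_1$ independent of $G$.

Now let $\Gamma$ be any curve.
For general $\pi$, the cycle $R_\pi(\Gamma)$ has no component in $Z_1\supset Z_2$, by Lemma \ref{lemma:residual}(1).
By both parts of that lemma, $G=R_{\pi'}(R_\pi(\Gamma))$ is good for general $\pi'$.
By \eqref{eq:residual},
\[
\Gamma=G-(h-2)(\deg\Gamma)H^{n-1},\qquad\deg G=(h-1)^2\deg\Gamma.
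\]
Therefore $\|p^*\Gamma\|\leq\big(c_1(h-1)^2+|h-2|\,\|p^*H^{n-1}\|\big)\deg\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}
We begin with abelian varieties, for which we use the following theorem.

\begin{theorem}[\cite{Bea86}]\label{thm:beauville}
Let $A$ be an abelian variety of dimension $g$, with dual $\hat A$.
Then $\CH^p(A)=\bigoplus_{s=p-g}^{p}\CH^p_s(A)$, where multiplication by an integer $k\geq1$ acts on $\CH^p_s(A)$ by $[k]^*=k^{2p-s}$ and $[k]_*=k^{2g-2p+s}$.
The Fourier transform, which is given by a correspondence, restricts to isomorphisms $\CH^p_s(A)\cong\CH^{g-p+s}_s(\hat A)$.
\end{theorem}

\begin{proposition}\label{prop:abelian}
On an abelian variety $A$, every numerically trivial class $\beta\in\CH_1(A)$ is negligible.
\end{proposition}
\begin{proof}
Write $\beta=\sum_{s\geq-1}\beta_s$ with $\beta_s\in\CH^{g-1}_s(A)$.
Since $[2]^*H\equiv4H$, we have $\deg[2]_*\Gamma=4\deg\Gamma$ for every curve $\Gamma$. Hence
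\[
2^{2+s}\|\beta_s\|=\|[2]_*\beta_s\|\leq4\|\beta_s\|,
\]
and $\beta_s$ is negligible for $s\geq1$.

Next, $\beta_{-1}=0$, because $\CH^{g-1}_{-1}(A)\cong\CH^0_{-1}(\hat A)=0$.
It follows that $\beta_0$ is numerically trivial.
Its Fourier transform is then a numerically trivial class in $\CH^1_0(\hat A)$.
But numerically trivial divisor classes lie in $\Pic^0(\hat A)\otimes\bQ$, on which $[k]^*$ acts by $k$ and not by $k^2$.
So $\beta_0=0$.
\end{proof}

\begin{proposition}\label{prop:main}
If $X$ has almost abelian zero-cycles, then every numerically trivial class $\beta\in\CH_1(X)$ is negligible.
\end{proposition}
\begin{proof}
Lemma \ref{lemma:diagonal} gives
\[
\beta=\sum_j\Psi_{j*}(\Phi_{j*}\beta)+Z_*\beta.
\]
Each class $\Phi_{j*}\beta\in\CH_1(P_j)$ is numerically trivial.
If $P_j$ is abelian, it is negligible by Proposition \ref{prop:abelian}.
If $\dim P_j\leq2$, it is algebraically trivial, hence negligible by Lemma \ref{lemma:alg}.
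By Proposition \ref{prop:corr}, all terms of the sum over $j$ are negligible.

Let $i:\tilde D\to X$ be the disjoint union of resolutions of the components of $D$, and lift $Z$ to $\tilde Z\in\CH_n(\tilde D\times X)$.
Then $Z_*\beta=\tilde Z_*(i^*\beta)$.
The zero-cycle $i^*\beta$ has degree zero on each component of $\tilde D$, so it is algebraically trivial.
The same is then true of $Z_*\beta$, and Lemma \ref{lemma:alg} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose a rational $\epsilon>0$ so small that $\alpha-2\epsilon H^{n-1}$ is still numerically interior to the cone in question.
A rational point interior to the closed cone generated by a set of rational vectors is a nonnegative rational combination of those vectors.
So $\alpha-2\epsilon H^{n-1}$ is numerically equivalent to an effective $\bQ$-cycle $G_0$, and in case (2) we may take the components of $G_0$ to be strongly movable.

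The class $\beta=\alpha-2\epsilon H^{n-1}-G_0$ is negligible by Proposition \ref{prop:main}. In the equality
\[
\alpha=\epsilon H^{n-1}+G_0+(\beta+\epsilon H^{n-1}),
\]
the last term is mobile by Proposition \ref{prop:absorb}, and in particular effective.
This proves (1). In case (2) all three terms are mobile.
\end{proof}

\begin{remark}
For any $X$, the conclusion of Theorem \ref{thm:A} is equivalent to that of Proposition \ref{prop:main}.
Indeed, if $\beta$ is numerically trivial and $\beta+\epsilon H^{n-1}$ is effective, then $\|\beta\|\leq2\epsilon h$.
We do not know whether these statements hold for all $X$, for instance for a very general quintic threefold.
\end{remark}

\section{Applications of Theorem \ref{thm:A}}
We first treat locally ample curves, and then two examples which show the scope and the limits of the theorem.

\subsection{Chow classes of locally ample curves}
\begin{proof}[Proof of Theorem \ref{thm:B}]
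By Theorems \ref{thm:OL} and \ref{thm:A}(1), there is $m_0>0$ such that $m_0Y$ is rationally equivalent, with integral coefficients, to $H^{n-1}$ plus an effective cycle.
Let $m=jm_0$ and $d=\lfloor j^{1/(n-1)}\rfloor$.
Then $mY$ is rationally equivalent to $(dH)^{n-1}$ plus an effective cycle.
Since $h^0(dH)$ grows like $d^n$, statement (1) follows from the familiar fact that complete intersection curves of class $(dH)^{n-1}$ pass through $\nu=h^0(dH)-(n-1)$ general points.

We recall the reason.
A general such curve spans a linear space of dimension $\nu-1$ in the embedding by $|dH|$, so it contains $\nu$ independent points.
Thus some independent $\nu$-tuple of points of $X$ has a span meeting $X$ in dimension one, and this is an open condition on the tuple.

In case (2), the class of $Y$ is mobile by Theorems \ref{thm:OL} and \ref{thm:A}(2).
The members of a family over an open subset of an affine space are rationally equivalent to one another.
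So a single multiple clears denominators and torsion for all of them.
\end{proof}

\begin{corollary}[Deformation with bounded error]\label{cor:error}
In case (2) of Theorem \ref{thm:B}, let $G$ be a member of the family, rationally equivalent to $mY$.
There is an effective cycle $R$ such that, for every $j\geq1$, the cycles $jmY+R$ and $jG+R$ are joined by a chain of families of effective cycles parametrized by $\bP^1$.
\end{corollary}
\begin{proof}
By \cite[Proposition 1.6]{Ful}, $mY-G=V_0-V_\infty$ for an effective cycle $V$ on $\bP^1\times X$ whose components dominate $\bP^1$.
Put $R=V_\infty$.
The family $V+\bP^1\times G$ joins $mY+R$ to $G+R$.
Use it $j$ times, keeping the remaining copies of $mY$ and $G$ fixed.
\end{proof}

\subsection{Jacobians and Fermat hypersurfaces}
\begin{corollary}
Let $C$ be a smooth projective curve of genus $g\geq2$, embedded in its Jacobian, and let $C^-=[-1]_*C$.
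For every $t\in\bQ$, some positive multiple of $C+t(C-C^-)$ is rationally equivalent to an effective cycle.
\end{corollary}
\begin{proof}
The numerical class is $\Theta^{g-1}/(g-1)!$ by Poincar\'e's formula, and this is big.
\end{proof}

For very general $C$ of genus at least three, the cycle $C-C^-$ has infinite order modulo algebraic equivalence \cite{Cer83}.
Effective cycles of bounded degree form finitely many families, so $C+t(C-C^-)$ is itself equivalent to an effective cycle for only finitely many integers $t$.
Hence the denominators in Theorem \ref{thm:A} cannot be removed.

\begin{corollary}
On a Fermat hypersurface of dimension at least three, the class of every curve is mobile.
\end{corollary}
\begin{proof}
The Picard number is one, so Theorem \ref{thm:A}(2) applies to every curve.
\end{proof}

\begin{remark}
No hypothesis on the normal bundle appears in the last corollary.
In Theorem \ref{thm:B}, local ampleness is used only through Theorem \ref{thm:OL}.
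By contrast, it is used at every step of the proof of Theorem \ref{thm:C}.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:C}}
Here a \textit{cover} is a finite morphism of smooth projective curves.
In characteristic zero, the trace prevents a cover from killing a nonzero obstruction class.
We shall see that a cover does kill it if we also allow poles along a divisor of small relative degree.
To pay for these poles, we let the deformation parameters take values in an ample line bundle, whose degree is reduced at each step.
Jets along a curve are used for a different purpose in \cite{DGG}, to construct rational curves when $K_X\cdot Y<0$.

\subsection{Killing cohomology with few poles}
Let $\bP(E)$ be the bundle of lines in $E$.
The first lemma is a variant of the result of \cite{CF90}.

\begin{lemma}\label{lemma:sub}
Let $E$ be a nef vector bundle on a smooth projective curve $D$, let $Z\subsetneq\bP(E)$ be closed, and let $\epsilon>0$ be rational.
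There are a cover $g:D'\to D$ and a line subbundle $M\subset g^*E$ such that $\deg M>-\epsilon\deg g$ and the image of $D'\to\bP(E)$ is not contained in $Z$.
\end{lemma}
\begin{proof}
In rank one take $M=E$.
Otherwise, let $\xi=c_1(\sO_{\bP(E)}(1))$ and let $F$ be a fiber.
Suppose $\xi-\epsilon F$ is pseudoeffective.
As $\xi+bF$ is ample for large $b$, the class $\xi-\frac{\epsilon}{2}F$ is then big.
A section of a multiple of it gives a nonzero map from some $\Sym^jE$ to a line bundle of negative degree, although $\Sym^jE$ is nef.

So $\xi-\epsilon F$ is not pseudoeffective.
By \cite{BDPP}, there is a strongly movable curve $\Gamma\not\subset Z$ with $\xi\cdot\Gamma<\epsilon F\cdot\Gamma$.
It is not contained in a fiber, since $\xi$ is relatively ample.
Let $D'$ be its normalization and let $M$ be the pullback of $\sO_{\bP(E)}(-1)$.
\end{proof}

\begin{lemma}\label{lemma:kill}
Let $D$ be a smooth projective curve.
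\begin{enumerate}
\item Let $W$ be a nef bundle on $D$, let $o\in H^1(D,W)$ and let $\epsilon>0$. There are a cover $g:D'\to D$ and an effective divisor $\Sigma$ on $D'$, with $\deg\Sigma<\epsilon\deg g$, such that $g^*o$ maps to zero in $H^1(D',g^*W(\Sigma))$.
\item Let $N$ be an ample bundle of rank $r$ on $D$. There are a cover $g:D'\to D$, an ample line bundle $L$ on $D'$ and an injective map of sheaves $L^{\oplus r}\to g^*N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $0\to W\to E\to\sO_D\to0$ be the extension with class $o$. Then $E$ is nef.
Apply Lemma \ref{lemma:sub} with $Z=\bP(W)$.
The map $M\to\sO_{D'}$ is nonzero, so it identifies $M$ with some $\sO_{D'}(-\Sigma)$.
The extension splits after pullback along this map, which is the assertion.

For (2), after a cover we may choose an ample $L$ such that $E=N\otimes L^{-2}$ is nef.
Apply Lemma \ref{lemma:sub} $r$ times, pulling everything back at each step, with $\epsilon=\deg L$ and with $Z$ the projectivized span of the subbundles already found.
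We get generically independent $M_1,\dots,M_r\subset E$ with $\deg(M_i\otimes L)>0$.
A line bundle of positive degree acquires a nonzero section on a cyclic cover.
So after a further cover there are nonzero maps $L\to M_i\otimes L^2\subset N$.
\end{proof}

\subsection{Twisted families}
\begin{definition}
A \textit{twisted family of order $k$} on a smooth projective curve $D$ is a triple $(V,\sL,\tau)$, where $V$ is a nilpotent thickening of $D$, $\sL$ is a line bundle on $V$, and $\tau=(\tau_1,\dots,\tau_r)$ are sections of $\sL$.
We require that $D$ be covered by affine open sets $U$ over which the triple is isomorphic to $(U\times T_k,\sO,t)$, compatibly with the inclusion of $U$.
Such an isomorphism is a \textit{chart}.
\end{definition}

Put $L=\sL|_D$, and let $I$ be the ideal of $D$ in $V$.
For $j\leq k$, the sheaf $I^j/I^{j+1}$ is a direct sum of copies of $L^{-j}$, one for each monomial of degree $j$ in $\tau$.
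A chart exists over every affine open set on which $L$ is trivial.
Indeed, $\sL$ is trivial there, $\tau$ then defines a smooth morphism to $T_k$, and smooth affine schemes have only trivial deformations.

Let $\varphi:V\to X$ be a morphism which restricts to a cover $f:D\to Y$.
Its \textit{displacement} is the map $u:L^{\oplus r}\to f^*N$ dual to $f^*N^\vee\to I/I^2$.
We call $(V,\sL,\tau,\varphi)$ \textit{admissible} if $L$ is ample and $u$ is injective.
We use two operations on twisted families.

\smallskip
\noindent\textit{Modification.}
Let $g:D'\to D$ be a cover and $\Sigma$ an effective divisor on $D'$.
Choose charts over open sets $U_i$ such that $\Sigma$ has an equation $\sigma_i$ on $g^{-1}(U_i)$, and such that $U_i\cap U_j$ avoids $g(\Sigma)$ and the branch points of $g$ for $i\neq j$.
Consider
\[
g^{-1}(U_i)\times T_k\to U_i\times T_k,\qquad(x,t)\mapsto(g(x),\sigma_i(x)t).
\]
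Over $U_i\cap U_j$ these are \'etale liftings of $g$.
Such liftings are unique up to unique isomorphism, so they glue to a morphism $\gamma:V'\to V$.
Glue the trivial line bundles on the new charts so that the $\sigma_i$ define a homomorphism $\sigma:\sL'\to\gamma^*\sL$.
The coordinates $t$ then glue to sections $\tau'$ with $\sigma(\tau')=\gamma^*\tau$.
We obtain a twisted family of the same order on $D'$, with
\[
L'=g^*L(-\Sigma).
\]
The displacement of $\varphi\circ\gamma$ is $g^*u\circ\sigma$.
So admissibility is preserved provided that $\deg\Sigma<\deg g\cdot\deg L$.

\smallskip
\noindent\textit{Extension.}
Cover $D$ by two affine open sets $U_1,U_2$ on which $L$ is trivial, and put $U=U_1\cap U_2$.
The transition between charts consists of an automorphism $\psi$ of $U\times T_k$ and a unit $\lambda$ with $\psi^*t_i=\lambda t_i$ for all $i$.
Lift $\lambda$ to $U\times T_{k+1}$, and lift the first component $U\times T_k\to U$ of $\psi$ using the smoothness of $U$.
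This extends $V$ to a twisted family $\tilde V$ of order $k+1$.
Let $J$ be the ideal of $V$ in $\tilde V$, which is a sum of copies of $L^{-k-1}$.
Any $\theta\in H^0(U,T_D\otimes J)$ defines an automorphism $a\mapsto a+\theta(a|_D)$ of $\sO_{\tilde V}|_U$ which fixes the $t_i$.
Regluing by it gives another extension of $V$.

As $X$ is smooth, $\varphi$ extends to $\tilde V$ over $U_1$ and over $U_2$.
The difference of the two extensions defines a class in $H^1(D,f^*T_X\otimes J)$, whose vanishing means that $\varphi$ extends to $\tilde V$.
Let
\[
o(\tilde V,\varphi)\in H^1(D,f^*N\otimes J)
\]
be the image of this class.

\begin{lemma}\label{lemma:obstruction}
If $o(\tilde V,\varphi)=0$, then $\varphi$ extends to some twisted family of order $k+1$ extending $V$.
\end{lemma}
\begin{proof}
The class in $H^1(f^*T_X\otimes J)$ comes from $H^1(f^*T_Y\otimes J)$.
Since $T_D\to f^*T_Y$ has torsion cokernel, it even comes from $H^1(T_D\otimes J)$.
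Regluing by $\theta$ changes the class by the image of $\theta$, so we can make it vanish.
\end{proof}

\subsection{End of the proof}
\begin{proposition}\label{prop:admissible}
Admissible twisted families of every order $k\geq1$ exist.
\end{proposition}
\begin{proof}
For $k=1$, take a cover $f:D\to Y$ and $u:L^{\oplus r}\to f^*N$ from Lemma \ref{lemma:kill}(2).
The first neighborhood of the zero section in the total space of $L^{\oplus r}$ is a twisted family of order one.
Choose $U_1,U_2$ as above, with $f$ unramified on $U$.
Lifts of $u$ to $f^*T_X$ over $U_1$ and $U_2$ define morphisms to $X$ with displacement $u$.
Over $U$ they differ by a section of $f^*T_Y\otimes J=T_D\otimes J$, so they agree after regluing.

Now suppose that $(V,\sL,\tau,\varphi)$ is admissible of order $k$.
Modify it by a cover of large degree $e$ and a divisor of degree $e\deg L-1$.
This makes $\deg L=1$ and multiplies the slopes of the ample bundle $f^*N$ by $e$.
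We may therefore assume that $f^*N\otimes L^{-k-1}$ is nef.

Choose an extension $\tilde V$.
Apply Lemma \ref{lemma:kill}(1) to the nef bundle $W=f^*N\otimes J$, the class $o=o(\tilde V,\varphi)$ and $\epsilon=\deg L$.
Modify $\tilde V$ by the resulting $g$ and $\Sigma$, obtaining $\gamma:\tilde V'\to\tilde V$.
The truncation of $\tilde V'$ to order $k$, with the morphism $\varphi\circ\gamma$, is admissible.
The map $g^*J\to J'$ is the inclusion $g^*J\subset g^*J((k+1)\Sigma)$.
Composing the local extensions of $\varphi$ with $\gamma$, we see that $o(\tilde V',\varphi\circ\gamma)$ is the image of $g^*o$ in $H^1(D',g^*W((k+1)\Sigma))$.
This image is zero.
By Lemma \ref{lemma:obstruction} we get a family of order $k+1$ with a morphism to $X$. It is admissible, since that depends only on the truncation to order one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $(V,\sL,\tau,\varphi)$ be admissible of order $k$. It remains to remove the twist.
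The line bundle $\sL$ is ample on $V$.
So for large $d$ there is $a\in H^0(V,\sL^{d})$ whose restriction to $D$ has only simple zeros.
Let $w$ be the tautological section on the total space $\mathbf{L}$ of $\sL$, and define $\mathscr D\subset\mathbf L\times T_k$ by
\[
w^d=a,\qquad\tau_i=t_iw\quad(1\leq i\leq r).
\]
In a chart over $U\subset D$, the second group of equations eliminates $\tau$, and $\mathscr D$ becomes the hypersurface
\[
\{w^d=a(x,tw)\}\subset U\times\mathbf A^1\times T_k.
\]
Its closed fiber $w^d=a(x,0)$ is smooth.
Hence $\mathscr D$ is smooth and proper over $T_k$, and its closed fiber is the connected cyclic cover of $D$ branched along the zeros of $a$.
The composite $\mathscr D\to V\to X$ maps this fiber onto $Y$.
Its normal displacement is $w$ times the pullback of $u$, which is generically an isomorphism.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[Bea86]{Bea86}
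A. Beauville, \textit{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. \textbf{273} (1986), 647--651.

\bibitem[BS83]{BS83}
S. Bloch and V. Srinivas, \textit{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BDPP13]{BDPP}
S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CF90]{CF90}
F. Campana and H. Flenner, \textit{A characterization of ample vector bundles on a curve}, Math. Ann. \textbf{287} (1990), 571--575.

\bibitem[Cer83]{Cer83}
G. Ceresa, \textit{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. (2) \textbf{117} (1983), 285--291.

\bibitem[DGG+26]{DGG}
B. Dong, G. Gao, B. Guo, Z. Sun, B. Wu and S.-Y. Xie, \textit{Constructing rational curves via jets on projective varieties with non-nef canonical bundle}, arXiv:2609.28465 (2026).

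\bibitem[Ful98]{Ful}
W. Fulton, \textit{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem[FL82]{FL82}
W. Fulton and R. Lazarsfeld, \textit{Positivity and excess intersection}, Enumerative geometry and classical algebraic geometry (Nice, 1981), Progr. Math. 24, Birkh\"auser, 1982, 97--105.

\bibitem[Gro82]{Gro82}
M. Gromov, \textit{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem[Har70]{Har70}
R. Hartshorne, \textit{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer-Verlag, 1970.

\bibitem[Lau17]{Lau}
C.-C. Lau, \textit{Numerical dimension and locally ample curves}, arXiv preprint (2017).

\bibitem[Nor89]{Nor89}
M. V. Nori, \textit{Cycles on the generic abelian threefold}, Proc. Indian Acad. Sci. Math. Sci. \textbf{99} (1989), 191--196.

\bibitem[Ott12]{Ott12}
J. C. Ottem, \textit{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

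\bibitem[Ott16]{Ott16}
J. C. Ottem, \textit{On subvarieties with ample normal bundle}, J. Eur. Math. Soc. \textbf{18} (2016), 2459--2468.

\bibitem[Pet12]{Pet12}
T. Peternell, \textit{Compact subvarieties with ample normal bundles, algebraicity, and cones of cycles}, Michigan Math. J. \textbf{61} (2012), 875--889.

\bibitem[Rob72]{Rob72}
J. Roberts, \textit{Chow's moving lemma}, Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972, 89--96.

\bibitem[SK79]{SK79}
T. Shioda and T. Katsura, \textit{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem[Wu26]{Wu}
J. Wu, \textit{Movable curves and ample normal bundles}, arXiv:2610.33724 (2026).

\end{thebibliography}
\end{document}
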